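\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1\rangle}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

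\title{On forking in $\omega$-categorical expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An independence relation describes how to place two tuples of a structure in
general position. Kaplan and Simon conjectured that every $\omega$-categorical
structure has an $\omega$-categorical expansion with a canonical independence
relation.

We refute this conjecture. Adapting the circularization method of Chernikov,
Kaplan and Shelah, we force formulas to fork in a way that no
$\omega$-categorical expansion can undo. Every $\omega$-categorical structure
has an $\omega$-categorical expansion such that, in all of its
$\omega$-categorical expansions, every non-algebraic type over a finite set
forks over that set. None of these expansions has an amenable theory, which
strengthens a theorem of Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il.

We also show that the conjecture fails for a supersimple structure of
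SU-rank one.
\end{abstract}

\maketitle

\section{Introduction}

Many arguments about a homogeneous structure begin by placing two finite
tuples in general position. In a stable theory this is done using Shelah's
non-forking, and in a Fra\"{\i}ss\'e limit it can often be done using a
preferred way of amalgamating. Tent and Ziegler \cite{TZ13} axiomatized this
situation by the notion of a stationary independence relation. Kaplan and
Simon \cite{KS} introduced a more flexible notion, that of a \emph{canonical
independence relation} (CIR), which need not be symmetric and has to be
stationary only over the empty set (see Section \ref{sub:CIR}). They proved
that a CIR makes the automorphism group topologically $2$-generated, and used
this to study the automorphism groups of reducts.

Not every $\omega$-categorical structure has a CIR. The dense circular order
has none, because the formula $x=x$ forks over the empty set. However, the
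obstruction disappears once we cut the circle, that is, once we pass to the
expansion $(\mathbb{Q},<)$. Kaplan and Simon suggested that such a repair is
always possible.

\begin{conj}[{\cite[Conjecture 7.1]{KS}}]\label{conj}
Every $\omega$-categorical structure has an $\omega$-categorical expansion
with a CIR.
\end{conj}

The closest result that we know of concerns the analogous question for the
Ramsey property.

\begin{fact}[Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN}]\label{fac:EHN}
There is an $\omega$-categorical structure none of whose $\omega$-categorical
expansions has an amenable automorphism group. In particular, it has no
$\omega$-categorical Ramsey expansion.
\end{fact}

Further obstructions to Ramsey expansions, based on parity, were recently
found by Brenner, Hubi\v{c}ka, Jahel and Ne\v{s}et\v{r}il \cite{BHJN}.
Excluding Ramsey expansions does not by itself decide Conjecture \ref{conj}.
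For that purpose one may use any compact flow of the automorphism group, while
the fixed points supplied by a CIR lie in spaces of types. Indeed, the example
in Fact \ref{fac:EHN} is built by free amalgamation, so all of its types over
the empty set have invariant extensions.

We show that the conjecture fails, in two different ways.

\begin{mainthm}
\leavevmode
\begin{enumerate}
\item\label{main:fork} Every $\omega$-categorical structure $N$ has an
$\omega$-categorical expansion $N^{+}$, with the same algebraic closure, for
which the following holds. In every $\omega$-categorical expansion of $N^{+}$
and for every finite set $C$, a formula does not fork over $C$ if and only if
it is satisfied in $\acl(C)$.
\item\label{main:simple} There is an $\omega$-categorical supersimple
structure $V$ of SU-rank $1$ such that, in every $\omega$-categorical
expansion of $V$, every global type which is invariant over a finite set is
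realized.
\end{enumerate}
Neither $N^{+}$ nor $V$ has an $\omega$-categorical expansion with a CIR.
\end{mainthm}

Part (\ref{main:fork}) gives as much forking over finite sets as is possible,
since a formula satisfied in $\acl(C)$ never forks over $C$. It excludes
invariant Keisler measures as well as invariant types. Hence in Fact
\ref{fac:EHN} one can replace amenability of the group by the weaker property
of amenability of the theory, in the sense of Hrushovski, Krupi\'nski and
Pillay \cite{HKP} (Corollary \ref{cor:amenable}). Part (\ref{main:simple})
should be compared with the stable case, where the conjecture holds: after
naming the strong types over $\emptyset$, non-forking is a CIR.

Our method comes from the \emph{circularization} of Chernikov, Kaplan and
Shelah \cite[Section 5.2]{CKS}. They attach a generic circular order to each
tuple of parameters, so that a prescribed definable set is covered by finitely
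many sets which divide. Amalgamation is preserved because the orders attached
to different tuples do not interact. In this way they obtain a theory in which
non-forking is finite satisfiability. We keep this scheme, but since circles
can be cut, we attach a different object to each finite set. We call it a
\emph{selector}. A selector is a function which has to agree with a given
labelling somewhere on each edge of a hypergraph. The corresponding formula
divides unless the label is algebraic over a single vertex and the base. The
labels are arbitrarily large finite sets, so an $\omega$-categorical expansion
cannot make enough of them algebraic.

Several other ingredients are borrowed. The hypergraph is an instance of
Hrushovski's $\omega$-categorical construction \cite{Hr}, and the use of
Hall's theorem in it follows \cite{EHN}. Preserving $\omega$-categoricity by
letting the arities grow goes back to an example of Cherlin and Hrushovski
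(see \cite{La}). Mutchnik \cite{Mu} showed that a type can fork over its own
domain even in an NSOP$_{1}$ theory, and so without the help of an order.

The construction is carried out in Section \ref{sec:construction}, and part
(\ref{main:fork}) is proved in Section \ref{sec:fork}. In Section
\ref{sec:simple} we prove part (\ref{main:simple}) by the same scheme, with
lifts of an $\F_{2}$-valued measure in place of selectors. Our examples are
not homogeneous in a finite relational language, and we leave that case of the
conjecture open.

\section{Preliminaries}

All languages are countable, and an $\omega$-categorical structure is assumed
to be countably infinite. An expansion has the same universe as the original
structure. Formulas may have parameters from a monster model, and a global
type is a complete type over that model. We write $[X]^{n}$ for the set of
$n$-element subsets of $X$, and $a\equiv b$ for $\tp(a)=\tp(b)$.

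We use the Ryll-Nardzewski theorem freely. Thus $N$ is $\omega$-categorical if
and only if $\Aut(N)$ has finitely many orbits on each $N^{k}$. In this case
the invariant relations are $\emptyset$-definable, $|\acl(C)|$ is bounded in
terms of $|C|$ for finite $C$, and naming finitely many elements preserves
$\omega$-categoricity. We also need Neumann's lemma (see
\cite[Section 4.2]{Hod}): if a group acts on a set, $X$ and $Y$ are finite
subsets and every point of $X$ has an infinite orbit, then some translate of
$X$ is disjoint from $Y$.

\subsection{Forking and dividing.}

\begin{defn}
A formula $\varphi(x,b)$ \emph{divides} over $C$ if there are $k<\omega$ and
realizations $b_{i}$ of $\tp(b/C)$, for $i<\omega$, such that any $k$ of the
formulas $\varphi(x,b_{i})$ are jointly inconsistent. It \emph{forks} over $C$
if it implies a finite disjunction of formulas that divide over $C$. A type
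divides (forks) over $C$ if it implies a formula that does.
\end{defn}

\begin{fact}\label{fac:forking}
The following hold in every theory (see \cite[Section 7.1]{TZ12} for
(1)--(3), and \cite{HKP} for (4)).
\begin{enumerate}
\item A formula that does not fork over $C$ belongs to a global type that does
not fork over $C$.
\item Let $C\subseteq B$. If $\tp(a/B)$ does not divide over $C$ and
$\tp(b/Ba)$ does not divide over $Ca$, then $\tp(ab/B)$ does not divide over
$C$.
\item A formula satisfied in $\acl(C)$ does not fork over $C$.
\item A global Keisler measure which is invariant over $C$ vanishes on every
formula that forks over $C$. In particular, a $C$-invariant global type does
not fork over $C$.
\end{enumerate}
\end{fact}

Let $\theta_{n}(x_{0},\ldots,x_{n-1})$ be the formula
$\bigwedge_{i<j<n}x_{i}\neq x_{j}$. By the next lemma, it will be enough to
make one of these formulas fork.

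\begin{lem}\label{lem:theta}
Suppose that $\theta_{n}$ forks over $C$ for some $n$. Then a formula does not
fork over $C$ if and only if it is satisfied in $\acl(C)$.
\end{lem}

\begin{proof}
By Fact \ref{fac:forking}(1) and (3), it suffices to show that a global type
$q$ which does not fork over $C$ is realized in $\acl(C)$. Treating each
coordinate separately, we may assume that $q$ is a $1$-type.

Suppose that $q$ is not realized. Choose a small set $B\supseteq C$ such that
$\theta_{n}$ implies a finite disjunction of formulas over $B$ which divide
over $C$. Choose $a_{i}\models q|_{Ba_{<i}}$ for $i<n$. These elements are
distinct, so $\tp(a_{0}\ldots a_{n-1}/B)$ divides over $C$. On the other hand,
$\tp(a_{i}/Ba_{<i})$ does not divide over $C$, and hence does not divide over
$Ca_{<i}$. By Fact \ref{fac:forking}(2) and induction,
$\tp(a_{0}\ldots a_{n-1}/B)$ does not divide over $C$, a contradiction.

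So $q$ contains a formula $x=b$. As this formula does not divide over $C$, we
have $b\in\acl(C)$.
\end{proof}

\subsection{Canonical independence relations.}\label{sub:CIR}

A CIR on $N$ is an $\Aut(N)$-invariant ternary relation on finite subsets
which satisfies stationarity over $\emptyset$, monotonicity, existence, and
extension and transitivity on both sides \cite{KS}. We write $a\ind b$ for
independence over $\emptyset$. We only use the following consequences of the
axioms, for finite tuples from $N$.
\begin{itemize}
\item[(a)] For all $a,b$ there is $a'\equiv a$ with $a'\ind b$.
\item[(b)] If $a\ind b$ and $b'$ is a subtuple of $b$, then $a\ind b'$.
\item[(c)] If $a\ind b$, $a'\ind b'$, $a\equiv a'$ and $b\equiv b'$, then
$ab\equiv a'b'$.
\end{itemize}

\begin{lem}\label{lem:CIR}
If $N$ is $\omega$-categorical and has a relation satisfying (a)--(c), then it
has a global $\emptyset$-invariant $1$-type which is not realized.
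\end{lem}

\begin{proof}
Fix $a\in N\setminus\acl(\emptyset)$. For a formula $\varphi(x,y)$ over
$\emptyset$ and a tuple $b$ in the monster model, put $\varphi(x,b)$ in $q$ if
$\varphi(a',b')$ holds for some $a',b'$ in $N$ with $a'\equiv a$, $b'\equiv b$
and $a'\ind b'$. By (a) and (c), exactly one of $\varphi(x,b)$ and
$\neg\varphi(x,b)$ is in $q$. Given finitely many formulas from $q$, apply (a)
to a copy in $N$ of the tuple of all their parameters. By (b) and (c), the
formulas are jointly consistent. So $q$ is an invariant global type extending
$\tp(a)$. A realization of $q$ would be fixed by all automorphisms, which is
impossible as $a\notin\acl(\emptyset)$.
\end{proof}

\section{The construction}\label{sec:construction}

\subsection{Sparse hypergraphs.}

The material in this subsection is standard. We give the proofs because we
need edges of all sizes at once.

\begin{defn}
A \emph{hypergraph} is a set $A$ of vertices together with a family of finite
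subsets of $A$ of size at least $3$, called edges. Subsets of $A$ carry the
induced structure. For finite $X\subseteq A$, let
\[
\delta(X)=|X|-|\{e\subseteq X \mid e\text{ is an edge}\}|.
\]
\begin{enumerate}
\item $A$ is \emph{sparse} if $|X|<2^{\delta(X)}$ for all finite
$X\subseteq A$.
\item A finite set $X\subseteq A$ is \emph{closed} in $A$, written $X\leq A$,
if $\delta(Y)>\delta(X)$ whenever $Y$ is finite and $X\subsetneq Y\subseteq A$.
\end{enumerate}
\end{defn}

The empty set is closed in every sparse hypergraph. A single edge of size
$n\geq3$ is sparse, since $n<2^{n-1}$. Counting edges gives
$\delta(X\cup Y)+\delta(X\cap Y)\leq\delta(X)+\delta(Y)$.

\begin{lem}\label{lem:sparse}
\leavevmode
\begin{enumerate}
\item If $X\leq A$ and $Y\subseteq A$, then $X\cap Y\leq Y$.
\item If $X\leq Y\leq A$, then $X\leq A$.
\item If $A$ is sparse, then every finite $X\subseteq A$ is contained in a
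closed set of size less than $2^{|X|}$.
\item Suppose that $A_{1},A_{2}$ are finite and sparse, that they induce the
same hypergraph on $A_{0}=A_{1}\cap A_{2}$, and that $A_{0}$ is closed in both.
Let $A$ be their \emph{free amalgam}, that is, $A_{1}\cup A_{2}$ with no new
edges. Then $A$ is sparse and $A_{1},A_{2}\leq A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $W$ is finite and $X\cap Y\subsetneq W\subseteq Y$, then
$W\cap X=X\cap Y$ and
\[
\delta(W)-\delta(W\cap X)\geq\delta(W\cup X)-\delta(X)>0.
\]

(2) Let $W$ be finite with $X\subsetneq W\subseteq A$. By (1),
$\delta(W)\geq\delta(W\cap Y)\geq\delta(X)$. At least one of the inclusions
$X\subseteq W\cap Y\subseteq W$ is proper, and the corresponding inequality is
strict.

(3) The finite sets $Y\supseteq X$ with $\delta(Y)\leq|X|$ have size less than
$2^{|X|}$, and $X$ is one of them. One of maximal size is closed.

(4) For $X\subseteq A$ put $X_{i}=X\cap A_{i}$. Then
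$\delta(X)=\delta(X_{1})+\delta(X_{2})-\delta(X_{0})$. To check sparseness we
may assume that $X$ is contained in neither $A_{1}$ nor $A_{2}$. By (1), both
$\delta(X_{1})$ and $\delta(X_{2})$ exceed $\delta(X_{0})$, so both are at most
$\delta(X)-1$. Hence
\[
|X|\leq|X_{1}|+|X_{2}|<2^{\delta(X_{1})}+2^{\delta(X_{2})}\leq2^{\delta(X)}.
\]
If $A_{1}\subsetneq X\subseteq A$, then
$\delta(X)-\delta(A_{1})=\delta(X_{2})-\delta(A_{0})>0$. So $A_{1}\leq A$, and
likewise $A_{2}\leq A$.
\end{proof}

\subsection{Selectors: the basic step.}

\begin{defn}
Let $A$ be a hypergraph and $D$ a set.
\begin{enumerate}
\item A \emph{labelling} of $A$ in $D$ is a function $\lambda$ which assigns a
set $\lambda(e,a)\in[D]^{|e|}$ to each edge $e$ and each vertex $a\in e$.
\item For $n\geq3$, an \emph{$n$-selector} for $\lambda$ is a function
$g:A\to[D]^{n}$ such that every edge $e$ of size $n$ has a vertex $a$ with
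$g(a)=\lambda(e,a)$.
\end{enumerate}
\end{defn}

Circularization uses the fact that a circular order can be extended to any
larger set. Here is the corresponding property of selectors.

\begin{claim}\label{cla:selector}
Let $A$ be a finite sparse hypergraph labelled in $D$, where $|D|\geq n\geq3$,
and let $A'\leq A$. Then every $n$-selector on $A'$ extends to an $n$-selector
on $A$. In particular, taking $A'=\emptyset$, there is an $n$-selector on $A$.
\end{claim}

\begin{proof}
Let $E$ be the set of edges of size $n$ which are not contained in $A'$. For a
non-empty $S\subseteq E$, put $Y=A'\cup\bigcup S$. Then
\[
0<\delta(Y)-\delta(A')\leq|Y\setminus A'|-|S|.
\]
By Hall's marriage theorem there is an injection $r:E\to A$ with
$r(e)\in e\setminus A'$. Put $g(r(e))=\lambda(e,r(e))$ for $e\in E$, and give
$g$ arbitrary values in $[D]^{n}$ at the other new vertices.
\end{proof}

\begin{rem}
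The selector does not remember the injection $r$, since many edges through $a$
may have the same label at $a$. This is important. The injection is an
orientation of the edges, and orientations are what destroys
$\omega$-categoricity in \cite{EHN}.
\end{rem}

\subsection{Selectors: amalgamation.}

For the rest of this section, fix an $\omega$-categorical structure $N$. Unless
stated otherwise, $\acl$ is computed in $N$.

\begin{defn}
A \emph{configuration} $P$ consists of:
\begin{itemize}
\item a finite algebraically closed set $Z\subseteq N$;
\item a non-empty finite sparse hypergraph $A$, a non-empty finite set $D$, and
a labelling $\lambda$ of $A$ in $D$;
\item functions $\alpha:Z\to A$ and $\pi:Z\to D$;
\item for each $s\subseteq Z$ with $|s|\geq3$, an $|s|$-selector $g_{s}$ for
$\lambda$.
\end{itemize}
An \emph{embedding} $P\to P'$ is a triple of injections $Z\to Z'$, $A\to A'$
and $D\to D'$ such that the first is a partial elementary map of $N$, the
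second is an isomorphism onto a closed subset of $A'$, and together they
commute with $\lambda$, $\alpha$, $\pi$ and $(s,a)\mapsto g_{s}(a)$. We write
$P\leq P'$ if the inclusions form an embedding.
\end{defn}

By Lemma \ref{lem:sparse}(2), embeddings can be composed. The only purpose of
$\alpha$ and $\pi$ is to make the two extra sorts interpretable in the end.

\begin{claim}\label{cla:extension}
Let $P$ be a configuration with underlying sets $Z,A,D$. Let $Z'\supseteq Z$ be
finite and algebraically closed, let $A'$ be a finite sparse hypergraph with
$A\leq A'$, and let $D'\supseteq D$ be finite with $|D'|\geq|Z'|$. Then any
extensions of $\lambda,\alpha,\pi$ to these sets are part of a configuration
$P'\geq P$.
\end{claim}

\begin{proof}
Apply Claim \ref{cla:selector} separately for each $s\subseteq Z'$ of size at
least $3$. Start from $g_{s}$ if $s\subseteq Z$, and from the empty function
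otherwise.
\end{proof}

\begin{claim}\label{cla:amalgamation}
Suppose that $P_{0}\leq P_{1}$ and that $j:P_{0}\to P_{2}$ is an embedding.
Then there are $P_{3}\geq P_{1}$ and an embedding $j':P_{2}\to P_{3}$ such that
$j'\circ j$ is the identity on $P_{0}$ and $j'(Z_{2})\cap Z_{1}=Z_{0}$.
\end{claim}

\begin{proof}
Finite partial elementary maps of $N$ extend to automorphisms. So, replacing
$P_{2}$ by an isomorphic copy, we may assume that $j$ is an inclusion. Since
$Z_{0}$ is algebraically closed, Neumann's lemma for $\Aut(N/Z_{0})$ allows us
to assume that $Z_{1}\cap Z_{2}=Z_{0}$. After renaming, we also have
$A_{1}\cap A_{2}=A_{0}$ and $D_{1}\cap D_{2}=D_{0}$.

Let $Z_{3}=\acl(Z_{1}\cup Z_{2})$, let $A_{3}$ be the free amalgam of $A_{1}$
and $A_{2}$, and let $D_{3}\supseteq D_{1}\cup D_{2}$ be finite with
$|D_{3}|\geq|Z_{3}|$. There are no new edges, so the union of the two
labellings is a labelling of $A_{3}$. Extend $\alpha$ and $\pi$ from
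$Z_{1}\cup Z_{2}$ to $Z_{3}$ arbitrarily. It remains to define $g_{s}$ for
$s\subseteq Z_{3}$ with $|s|\geq3$. As in \cite{CKS}, we distinguish cases
according to the position of the index.

\emph{Case 1.} $s\subseteq Z_{0}$. We are given selectors on $A_{1}$ and on
$A_{2}$ which agree on $A_{0}$. Every edge of $A_{3}$ lies in $A_{1}$ or in
$A_{2}$, so their union is a selector.

\emph{Case 2.} $s\subseteq Z_{i}$ for exactly one $i\in\{1,2\}$. Then $g_{s}$
is prescribed only on $A_{i}$. By Lemma \ref{lem:sparse}(4) we have
$A_{i}\leq A_{3}$, so Claim \ref{cla:selector} extends it to $A_{3}$.

\emph{Case 3.} $s$ is contained in neither $Z_{1}$ nor $Z_{2}$. Nothing is
prescribed, and we take any selector given by Claim \ref{cla:selector}.

The resulting configuration $P_{3}$ satisfies $P_{1},P_{2}\leq P_{3}$.
\end{proof}

\subsection{Selectors: the limit.}

There is a configuration with $Z=\acl(\emptyset)$ and a single vertex, and
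there are only countably many configurations up to isomorphism. By Claims
\ref{cla:extension} and \ref{cla:amalgamation} and the usual bookkeeping, we
obtain a chain $P_{0}\leq P_{1}\leq\cdots$ such that $\bigcup_{i}Z_{i}=N$ and:
\begin{itemize}
\item[$(*)$] if $Q\leq P_{i}$ and $j:Q\to Q'$ is an embedding, then for some
$l\geq i$ there is an embedding $j':Q'\to P_{l}$ such that $j'\circ j$ is the
identity on $Q$.
\end{itemize}
Let $M=(N,A,D,\lambda,\alpha,\pi,(g_{s})_{s})$ be the union of the chain. Then
$A$ is sparse, each $A_{i}$ is closed in $A$, and $g_{s}$ is an
$|s|$-selector on $A$ for every finite $s\subseteq N$ with $|s|\geq3$. Write
$Q\leq M$ if $Q\leq P_{i}$ for some $i$. Let $G$ be the group of automorphisms
of $M$, where an automorphism is also required to preserve the original
structure on $N$.

\begin{prop}\label{prop:limit}
\leavevmode
\begin{enumerate}
\item Every isomorphism between configurations $Q,Q'\leq M$ extends to an
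element of $G$.
\item $G$ has finitely many orbits on $(N\sqcup A\sqcup D)^{k}$ for every $k$.
\item The maps $\alpha:N\to A$ and $\pi:N\to D$ are onto, and $A$ has an edge
of each size $n\geq3$.
\item If $C\subseteq N$ is finite and $z\in N\setminus\acl(C)$, then $z$ has an
infinite orbit under the pointwise stabilizer of $C$ in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $h:Q\to Q'$ be an isomorphism and suppose that $Q\leq P_{i}$. Applying
$(*)$ to the embedding $h^{-1}:Q'\to P_{i}$ extends $h$ to an embedding of
$P_{i}$ into some $P_{l}$. The same applies to $h^{-1}$, and we conclude by
back-and-forth.

(2) Let $k$ elements of $M$ be given. Let $Z'$ be the algebraic closure of
those which lie in $N$. By Lemma \ref{lem:sparse}(3), there is a non-empty
$A'\leq A$, of size bounded in terms of $k$, containing $\alpha(Z')$ and the
given elements of $A$. Let $D'$ consist of one arbitrary element of $D$, the
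given elements of $D$, the elements of $\pi(Z')$, and the elements of all the
sets $\lambda(e,a)$ and $g_{s}(a)$ with $e\subseteq A'$, $s\subseteq Z'$ and
$a\in A'$. These three sets carry a configuration $Q\leq M$ whose size is
bounded in terms of $k$. Since $N$ is $\omega$-categorical, there are finitely
many isomorphism types of configurations of bounded size with $k$ marked
elements. Now apply (1).

(3) Let $a\in A_{i}$ and $d\in D_{i}$. By Claim \ref{cla:extension}, $P_{i}$
has an extension containing an element $z\notin Z_{i}$ with $\alpha(z)=a$ and
$\pi(z)=d$. By the same claim and Lemma \ref{lem:sparse}(4), it also has an
extension whose hypergraph is the disjoint union of $A_{i}$ and an edge of size
$n$. By $(*)$, both extensions embed into $M$ over $P_{i}$.

(4) As in (2), there is $Q\leq M$ whose first sort is exactly $\acl(C)$. Choose
$P_{i}\geq Q$ containing $z$. For any $r$, repeated use of Claim
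\ref{cla:amalgamation} gives a configuration containing $r$ copies of $P_{i}$
over $Q$ in which the copies of $z$ are distinct. Embed it into $M$ over $Q$ by
$(*)$. By (1), the orbit of $z$ has at least $r$ elements.
\end{proof}

\begin{defn}
Let $N^{+}$ be the expansion of $N$ by a relation for each orbit of $G$ on
$N^{k}$, for all $k$.
\end{defn}

\begin{cor}\label{cor:Nplus}
The structure $N^{+}$ is $\omega$-categorical and has the same algebraic
closure as $N$. The sets $A$ and $D$ are imaginary sorts of $N^{+}$, and for
each $n\geq3$ the relation
\[
\theta_{n}(x_{0},\ldots,x_{n-1})\wedge d\in g_{\{x_{0},\ldots,x_{n-1}\}}(a)
\]
on $N^{n}\times A\times D$ is $\emptyset$-definable.
\end{cor}

\begin{proof}
The first sentence follows from Proposition \ref{prop:limit}(2) and (4). By
Proposition \ref{prop:limit}(3), $A$ and $D$ are the quotients of $N$ by the
kernels of $\alpha$ and $\pi$. These kernels, and the pullback of the displayed
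relation to $N^{n+2}$, are $G$-invariant. So each is a finite union of orbits.
\end{proof}

\section{Forking in the expansions}\label{sec:fork}

\subsection{Proof of (\ref{main:fork}).}

\begin{prop}\label{prop:fork}
Let $N'$ be an $\omega$-categorical expansion of $N^{+}$ and let $C\subseteq N$
be finite. Then, in the theory of $N'$, the formula $\theta_{n}$ forks over $C$
for all sufficiently large $n$.
\end{prop}

\begin{proof}
Let $H=\Aut(N'/C)$. This group acts on the imaginary sorts $A$ and $D$, and it
has finitely many orbits on $A\times D$. For $a\in A$, let $H_{a}$ be the
stabilizer of $a$ and let $F(a)$ be the union of the finite $H_{a}$-orbits in
$D$. As $H_{a}$ has finitely many orbits on $D$, the set $F(a)$ is finite. Its
size depends only on the $H$-orbit of $a$. So there is $k\geq2$ such that
$|F(a)|\leq k$ for all $a\in A$.

Let $n>k$, and choose an edge $e$ of size $n$. For $a\in A$ and
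$u\in[D]^{n}$, consider the condition
\[
\psi(\bar{x};a,u):\qquad
\theta_{n}(\bar{x})\wedge g_{\{x_{0},\ldots,x_{n-1}\}}(a)=u.
\]
By Corollary \ref{cor:Nplus}, it is expressed by a formula whose parameters are
any representatives in $N$ of $a$ and of the elements of $u$. Since every
$g_{s}$ is a selector,
\[
\theta_{n}(\bar{x})\vdash\bigvee_{a\in e}\psi(\bar{x};a,\lambda(e,a)).
\]

We check that each disjunct divides over $C$. Fix $a\in e$ and put
$u=\lambda(e,a)$. As $|u|=n>k$, some element of $u$ has an infinite
$H_{a}$-orbit. Hence there are $\sigma_{i}\in H_{a}$, for $i<\omega$, such that
the sets $\sigma_{i}(u)$ are distinct. Applying $\sigma_{i}$ to the parameters
of $\psi(\bar{x};a,u)$ gives a formula equivalent to
$\psi(\bar{x};a,\sigma_{i}(u))$. These formulas are pairwise inconsistent,
because they assign different values to the same function at $a$.
\end{proof}

Every finite subset of the monster model is conjugate to a subset of $N'$. So
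Corollary \ref{cor:Nplus}, Proposition \ref{prop:fork} and Lemma
\ref{lem:theta} prove part (\ref{main:fork}) of the Main Theorem.

\subsection{Consequences.}

A theory is \emph{amenable} if every type over $\emptyset$ extends to an
$\emptyset$-invariant global Keisler measure \cite{HKP}. If an
$\omega$-categorical structure has an amenable automorphism group, then its
theory is amenable, as one sees by letting the group act on the space of
extensions of a type to the structure. A set $C$ is an \emph{extension base} if
no type over $C$ forks over $C$.

\begin{cor}\label{cor:amenable}
Let $N'$ be an $\omega$-categorical expansion of $N^{+}$ and let $C$ be finite.
Then in the theory of $N'$:
\begin{enumerate}
\item Every non-algebraic type over $C$ forks over $C$. So $C$ is not an
extension base.
\item Every $C$-invariant global Keisler measure in one variable concentrates
on the finite set $\acl(C)$. So the theory is not amenable.
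\item $N'$ has no CIR.
\end{enumerate}
In particular, Conjecture \ref{conj} is false.
\end{cor}

\begin{proof}
The set $\acl(C)$, computed in $N'$, is finite. So $x\notin\acl(C)$ is a
consistent formula over $C$, and it forks over $C$ by part (\ref{main:fork}) of
the Main Theorem. This gives (1), and (2) follows by Fact
\ref{fac:forking}(4). By (2), every $\emptyset$-invariant global $1$-type is
realized. So (3) follows from Lemma \ref{lem:CIR}.
\end{proof}

\begin{rem}
Both restrictions in part (\ref{main:fork}) are needed for Corollary
\ref{cor:amenable}. A model is always an extension base, so $C$ cannot be
arbitrary. If we allow the expansion which names every element, then
$\emptyset$ becomes an extension base.
\end{rem}

\section{A supersimple example}\label{sec:simple}

In a simple theory every set is an extension base, so a simple counterexample
needs a different obstruction. We attach to each $n$-dimensional subspace of a
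vector space a colouring of the vectors which is forced to use $2^{n}$ colours.
The colourings are modelled on the Hamming weight modulo $2^{n}$, a basic
example of a non-classical polynomial in the sense of Tao and Ziegler
\cite{TaZ}.

\subsection{Weighted spaces.}

All vector spaces are over $\F_{2}$. We write $\spn{X}$ for the span of $X$ and
$U^{*}$ for the dual of $U$.

\begin{defn}
Let $n\geq1$. An \emph{$n$-measure} on a finite vector space $U$ is a function
$m:U^{*}\to\Z/2^{n}\Z$ whose values add up to $1$. For $S\subseteq U$, its
\emph{moment} at $S$ is
\[
m[S]=\sum\{m(\xi)\mid\xi\in U^{*},\ \xi(v)=1\text{ for all }v\in S\}.
\]
We write $m[v]$ for $m[\{v\}]$. The \emph{restriction} of $m$ to a subspace
$U_{0}$ is its pushforward along $U^{*}\to U_{0}^{*}$. An $n$-measure on an
infinite space is a family of $n$-measures on its finite subspaces which is
compatible with restriction. An $n$-measure \emph{lifts} the $1$-measure
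obtained by reducing it modulo $2$.
\end{defn}

\begin{rem}\label{rem:moments}
Restriction does not change moments. If $E$ is a basis of $U$, then by
M\"obius inversion an $n$-measure on $U$ is determined by its moments at the
non-empty finite subsets of $E$, and these moments can be prescribed
arbitrarily. It lifts a given $1$-measure if and only if each of these moments
lifts the corresponding moment of the $1$-measure.
\end{rem}

\begin{defn}
A \emph{weighted space} is a vector space $U$ with a $1$-measure $m$ and, for
every subspace $W$ of finite dimension $n\geq1$, an $n$-measure $m_{W}$ on $U$
lifting $m$.
\end{defn}

We regard a weighted space as a structure in the language with $0$, $+$ and
relation symbols for the conditions ``$m[\{v_{1},\ldots,v_{k}\}]=i$'' and
\[
\text{``}w_{1},\ldots,w_{n}\text{ are linearly independent and }
m_{\spn{w_{1},\ldots,w_{n}}}[\{v_{1},\ldots,v_{k}\}]=j\text{''}.
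\]
Weighted spaces form a universal class. There are only finitely many of each
finite dimension, and only one of dimension $0$.

\begin{claim}\label{cla:coordinates}
Let $U$ be a vector space with basis $E$, and let
$E_{1},\ldots,E_{r}\subseteq E$. Suppose that each $\spn{E_{i}}$ is given the
structure of a weighted space, and that the structures on $\spn{E_{i}}$ and
$\spn{E_{j}}$ agree on $\spn{E_{i}\cap E_{j}}$ for all $i,j$. Then they have a
common extension to $U$.
\end{claim}

\begin{proof}
We use Remark \ref{rem:moments}. Let $S\subseteq E$ be finite and non-empty. If
$S\subseteq E_{i}$ for some $i$, take $m[S]$ from the structure on
$\spn{E_{i}}$. Otherwise put $m[S]=0$.

Now let $W$ be a non-zero finite subspace. If there is $i$ such that
$S\subseteq E_{i}$ and $W\subseteq\spn{E_{i}}$, take $m_{W}[S]$ from the
structure on $\spn{E_{i}}$. This does not depend on $i$, since
$\spn{E_{i}}\cap\spn{E_{j}}=\spn{E_{i}\cap E_{j}}$. If there is no such $i$,
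let $m_{W}[S]$ be any lift of $m[S]$.
\end{proof}

Taking $r=2$, we see that the finite weighted spaces form a Fra\"{\i}ss\'e
class. Let $V$ be its limit.

\begin{prop}\label{prop:simple}
$V$ is $\omega$-categorical, eliminates quantifiers, and is supersimple of
SU-rank $1$.
\end{prop}

\begin{proof}
$V$ is homogeneous, and for each $k$ there are finitely many weighted spaces
with $k$ marked generators. This gives the first two assertions. By
compactness, every small weighted space extending a subspace of the monster
model embeds into the monster model over that subspace.

Say that $X$ and $Y$ are independent over $C$ if
$\spn{XC}\cap\spn{YC}=\spn{C}$. By the theorem of Kim and Pillay
\cite[Theorem 4.2]{KP}, if an invariant relation satisfies symmetry,
transitivity, finite character, local character, extension and the independence
theorem over models, then the theory is simple and the relation is non-forking.
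The first four properties are linear algebra, and extension is Claim
\ref{cla:coordinates} with $r=2$.

For the independence theorem, let $C$ be a model and let $B_{1},B_{2}\supseteq C$
be subspaces which are independent over $C$. Suppose that $a_{1}$ and $a_{2}$
have the same type over $C$ and that $a_{i}$ is independent from $B_{i}$ over
$C$. Choose a basis $F$ of $C$, and extend it to bases $F\sqcup F_{i}$ of
$B_{i}$ for $i=1,2$. Let $F\sqcup F_{0}$ be a basis of an abstract copy of
$\spn{Ca_{1}}\cong\spn{Ca_{2}}$ over $C$. In the space with basis
$F\sqcup F_{0}\sqcup F_{1}\sqcup F_{2}$, give the spans of
\[
F\cup F_{0}\cup F_{1},\qquad F\cup F_{0}\cup F_{2},\qquad F\cup F_{1}\cup F_{2}
\]
the structures of $\spn{a_{1}B_{1}}$, $\spn{a_{2}B_{2}}$ and
$\spn{B_{1}B_{2}}$, respectively. They agree on the pairwise intersections.
Apply Claim \ref{cla:coordinates} with $r=3$, and embed the result into the
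monster model over $\spn{B_{1}B_{2}}$. By quantifier elimination, we get a
realization of $\tp(a_{1}/B_{1})\cup\tp(a_{2}/B_{2})$ which is independent from
$B_{1}B_{2}$ over $C$.

So the theory is simple, and a forking extension of a $1$-type is realized in
the span of its parameters. Hence the SU-rank is $1$.
\end{proof}

\subsection{Proof of (\ref{main:simple}).}

\begin{lem}\label{lem:onto}
Let $\nu$ be any $n$-measure on $V$ lifting $m$. Then the function
$v\mapsto\nu[v]$ maps $V$ onto $\Z/2^{n}\Z$.
\end{lem}

\begin{proof}
Every countable weighted space embeds into $V$. So by Remark
\ref{rem:moments} there is a linearly independent set
$E=\{v_{1},v_{2},\ldots\}\subseteq V$ such that $m[v_{i}]=1$ for all $i$ and
$m[S]=0$ for all finite $S\subseteq E$ with $|S|\geq2$. By Ramsey's theorem we
may assume that there are integers $c_{1},\ldots,c_{2^{n}}$ such that
$\nu[S]\equiv c_{k}\pmod{2^{n}}$ for all $S\in[E]^{k}$ and $1\leq k\leq2^{n}$.
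Then $c_{1}$ is odd, and $c_{k}$ is even for $k\geq2$.

For $t_{1},\ldots,t_{j}\in\{0,1\}$, the parity of $t_{1}+\cdots+t_{j}$ is the
integer
\[
\frac{1-\prod_{i}(1-2t_{i})}{2}
=\sum_{\emptyset\neq I\subseteq\{1,\ldots,j\}}(-2)^{|I|-1}\prod_{i\in I}t_{i}.
\]
Substitute $t_{i}=\xi(v_{i})$ and sum with respect to $\nu$. For
$1\leq j\leq2^{n}$, we find that $\nu[v_{1}+\cdots+v_{j}]$ is the residue of
\[
f(j)=\sum_{k=1}^{2^{n}}(-2)^{k-1}\binom{j}{k}c_{k}.
\]
It suffices to show that these $2^{n}$ residues are distinct.

Let $1\leq j'<j\leq2^{n}$, and let $2^{s}$ be the largest power of $2$ dividing
$j-j'$, so that $s<n$. Repeated squaring gives
$(1+2t)^{2^{s}}\equiv1\pmod{2^{s+1}}$ in $\Z[t]$. Hence
$(1+2t)^{j}\equiv(1+2t)^{j'}\pmod{2^{s+1}}$, that is,
\[
2^{k}\binom{j}{k}\equiv2^{k}\binom{j'}{k}\pmod{2^{s+1}}\qquad\text{for all }k.
\]
For $k\geq2$, the number $(-2)^{k-1}c_{k}$ is a multiple of $2^{k}$. Therefore
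\[
f(j)-f(j')\equiv c_{1}(j-j')\equiv2^{s}\pmod{2^{s+1}},
\]
and so $f(j)\not\equiv f(j')\pmod{2^{n}}$.
\end{proof}

\begin{prop}\label{prop:noinvariant}
Let $V'$ be an $\omega$-categorical expansion of $V$. Then every global type of
$V'$ which is invariant over a finite set is realized.
\end{prop}

\begin{proof}
Suppose that $p$ is a counterexample. After naming the finite set and passing
to a suitable coordinate, we may assume that $p$ is an $\emptyset$-invariant
$1$-type.

Fix $n\geq1$. The $n$-th Morley power $p^{(n)}$ is again
$\emptyset$-invariant. Let $(w_{1},\ldots,w_{n})$ realize it in a larger model.
Since $p$ is not realized, these vectors are linearly independent, so their
span $W$ has dimension $n$. The restriction $\nu$ of $m_{W}$ to $V$ is an
$n$-measure lifting $m$. By the invariance of $p^{(n)}$, the value $\nu[v]$
depends only on the type of $v$ in $V'$. So by Lemma \ref{lem:onto}, $V'$ has
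at least $2^{n}$ distinct $1$-types over $\emptyset$. As $n$ was arbitrary,
this contradicts $\omega$-categoricity.
\end{proof}

Propositions \ref{prop:simple} and \ref{prop:noinvariant} give part
(\ref{main:simple}) of the Main Theorem. By Lemma \ref{lem:CIR}, no
$\omega$-categorical expansion of $V$ has a CIR.

\begin{rem}
The measures $m_{W}$ are needed for Proposition \ref{prop:noinvariant}. In the
reduct $(V,+,m)$, direct sums with the product measure define a relation
satisfying (a)--(c) of Section \ref{sub:CIR}, so there are non-realized
invariant types. Lemma \ref{lem:onto} does show that this reduct has no
$\omega$-categorical expansion with an extremely amenable automorphism group,
since the $n$-measures lifting $m$ form a compact flow. This is an obstruction
of the kind studied in \cite{EHN,BHJN}, and we claim no novelty for it.
Attaching generic lifts to tuples is what moves the obstruction into the spaces
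of types.
\end{rem}

Both of our constructions use relations of unbounded arity, and both produce
the independence property. So they do not answer the following.

\begin{problem}
Does Conjecture \ref{conj} hold for structures which are homogeneous in a
finite relational language? Does it hold for $\omega$-categorical NIP
structures?
\end{problem}

\end{document}
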